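\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem*{problem*}{Problem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[1]{\medskip\noindent$\bullet\;$ \emph{#1}}

\begin{document}
\title{Irreducible $t$-th exterior powers for $t\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of J.~Koll\'ar and M.~Larsen asks which closed subgroups of $GL(V)$ remain irreducible on a higher symmetric or exterior power of $V$. For symmetric powers it was solved by R.~Guralnick and P.~H.~Tiep in 2008. In this paper, we treat exterior powers over the complex numbers. If $4\leq t\leq \frac12\dim V$ and $G$ is irreducible on $\Lambda^tV$, then $G$ is a linear or orthogonal group, a monomial group with a $t$-homogeneous permutation group, or an alternating or symmetric group in its natural representation, apart from seven explicit possibilities with $t\leq 5$ and $\dim V\leq 52$. The proof attaches a weighted $t$-design to every orbit of subspaces.
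\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic question about a group $G\leq GL(V)$ is which of the modules built from $V$ stay irreducible under $G$. For connected complex groups, the answer was given by E.~Dynkin~\cite{Dyn} in 1952. In connection with holonomy groups of stable vector bundles, J.~Koll\'ar and M.~Larsen raised the question for symmetric and exterior powers and arbitrary closed subgroups, including finite ones (see~\cite{BK,GT08,Tiep}). R.~Guralnick and P.~H.~Tiep~\cite{GT08} settled the case of the symmetric powers $S^tV$ with $t\geq 4$. Exterior powers behave differently: by a theorem of R.~Steinberg, an irreducible reflection group is irreducible on all of them. The closest earlier work concerns quasisimple groups. K.~Magaard, G.~Malle, and P.~H.~Tiep~\cite{MM,MMT} studied exterior squares, and K.~Magaard, G.~R\"ohrle, and D.~Testerman~\cite{MRT} studied higher symmetrizations of cross-characteristic representations of finite classical groups. To the best of our knowledge, no classification for exterior powers has been obtained, even over~$\mathbb{C}$.

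In this paper, we give such a classification over $\mathbb{C}$ for all $t\geq 4$. Our method is the one which M.~Huber~\cite{Hu}, following P.~Cameron and C.~Praeger~\cite{CP}, used for block-transitive Steiner $6$-designs. There, a single orbit forming a design forces homogeneity of the group. The classification of the finite simple groups then supplies the candidates, and these are eliminated by the inequalities and divisibility conditions for designs. We show that if a finite group is irreducible on $\Lambda^tV$, then every orbit of subspaces yields a weighted $t$-design on $\dim V$ points. The Ray-Chaudhuri--Wilson inequality and the divisibility conditions thereby become available for linear groups. Positive characteristic and the values $t=2,3$ are not treated.

\section{Exterior Powers and Designs}\label{defs}

Throughout, $V$ is a complex vector space of dimension $n$, and $Z$ is the group of scalars in $GL(V)$. We call $G\leq GL(V)$ \emph{$t$-irreducible} if it is irreducible on $\Lambda^tV$. Since $\Lambda^{n-t}V\cong(\Lambda^tV)^*\otimes\det$, we always assume $t\leq n/2$. The property is unchanged if $G$ is replaced by the Zariski closure of $ZG$. If $Z\leq G$ and $G/Z$ is finite, we may equally pass to the finite group $G\cap SL(V)$, and we do so without comment.

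A group is \emph{monomial} if it permutes the $n$ lines spanned by the vectors of some basis. A permutation group is \emph{$t$-homogeneous} if it is transitive on $t$-subsets. The two notions meet in a simple example: the group generated by all invertible diagonal matrices and a group $H$ of permutation matrices is $t$-irreducible if and only if $H$ is $t$-homogeneous. Further examples, for every $t$, are the Weyl group of type $E_8$ and the symmetric group $S_{n+1}$ on its \emph{natural module} of dimension $n$ (see~\cite[Sect.\,5.1]{GP}). The alternating group $A_{n+1}$ is $t$-irreducible on this module for $t<n/2$, as the hook partition $(n+1-t,1^t)$ is then not self-conjugate.

Let $X=\{1,\dots,n\}$. A \emph{weighted $t$-design} with block size $u$ is a probability measure $\mu$ on the $u$-subsets of $X$ such that
\[
\sum_{B\supseteq T}\mu(B)=\binom{u}{j}\Big/\binom{n}{j}
\]
for each $j\leq t$ and each $j$-subset $T$ of $X$. The uniform measure on the blocks of a $t$-$(n,u,\lambda)$ design is an example.

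\section{Basic Properties and Known Results}\label{basics}

We begin with a linear counterpart of the theorem of D.~Livingstone and A.~Wagner~\cite{LW}.

\begin{prop}\label{down}
A $t$-irreducible group $G$ is $j$-irreducible for $1\leq j\leq t$.
\end{prop}

\begin{proof}
Suppose that $0\neq U\neq V$ is a submodule. Then $U\wedge\Lambda^{t-1}V$ is a non-zero submodule of $\Lambda^tV$ with quotient $\Lambda^t(V/U)$. Hence $\dim U>n-t\geq t$, and $\Lambda^tU$ is a proper non-zero submodule, a contradiction. Thus $V$ is irreducible, the closure of $G$ is reductive, and all $\Lambda^jV$ are semisimple. By Pieri's rule, $\operatorname{End}(\Lambda^jV)$ is the sum of the irreducible $GL(V)$-modules of highest weights $(1^i,0^{n-2i},(-1)^i)$ with $0\leq i\leq j$. It therefore embeds in $\operatorname{End}(\Lambda^tV)$, and so $\operatorname{End}_G(\Lambda^jV)=\mathbb{C}$.
\end{proof}

The connected and the homogeneous groups are known (see~\cite{Dyn} and~\cite{LW,Ka1,Cam}, respectively). The second result relies on the classification of the finite simple groups.

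\begin{thm}[Dynkin 1952]\label{Dynkin}
Let $L\leq GL(V)$ be a connected simple algebraic group, $n\geq 8$, and $t\geq 2$. Then $L$ is $t$-irreducible exactly in the following cases:
\begin{enumerate}
\item[(a)] $L=SL(V)$, or $L=SO(V)$ and $t<n/2$;
\item[(b)] $t=2$, and $L$ is the image of $SL(r,\mathbb{C})$ on $S^2\mathbb{C}^r$ or $\Lambda^2\mathbb{C}^r$;
\item[(c)] $t\leq 3$, $L=\operatorname{Spin}(10,\mathbb{C})$, and $n=16$;
\item[(d)] $t\leq 4$, $L=E_6(\mathbb{C})$, and $n=27$.
\end{enumerate}
\end{thm}

\begin{thm}[Livingstone \& Wagner 1965, Kantor 1972]\label{homog}
If a group of degree $n$ is $t$-homogeneous with $4\leq t\leq n/2$ and does not contain $A_n$, then $t\leq 5$ and $n\leq 33$.
\end{thm}

We also need the smallest character degrees of groups of Lie type~\cite{TZ,Lue}. In Table~\ref{T1}, the number $b$ counts the long root subgroups of $S$. Orthogonal groups of odd dimension are taken with $q$ odd.

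\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{l|c|c|c}
S & d & e & b/d\\ \hline
PSL(m,q),\ m\geq5 & \frac{q^m-q}{q-1} & m-1 & \frac{q^{e+1}-1}{q^2-q}\\
P\Omega(2m+1,q),\ m\geq3 & \frac{q^{2m}-1}{q^2-1} & 2m-2 & \frac{q^{e}-1}{q-1}\\
P\Omega^{\pm}(2m,q),\ m\geq4 & \frac{(q^m\mp1)(q^{m-1}\pm q)}{q^2-1} & 2m-3 & \frac{q^{e+1}-1}{q^2-q}\\
E_6(q) & q(q^4+1)(q^6+q^3+1) & 11 & \frac{q^{e+1}-1}{q^2-q}\\
E_7(q) & \frac{q(q^6+1)(q^{14}-1)}{q^4-1} & 17 & \frac{q^{e+1}-1}{q^2-q}\\
E_8(q) & q(q^6+1)(q^{10}+1)(q^{12}+1) & 29 & \frac{q^{e+1}-1}{q^2-q}
\end{array}
\]
\caption{Degrees and numbers of long root subgroups}\label{T1}
\end{table}

\begin{thm}[Tiep \& Zalesskii 1996, L\"ubeck 2001]\label{degrees}
Let $V$ be a non-trivial irreducible module for a quasisimple cover of $S$.
\begin{enumerate}
\item[(a)] If $S$ is in Table~\ref{T1}, then $n\geq d$, unless $S$ is $P\Omega(2m+1,3)$, or $P\Omega^+(2m,q)$ with $q\leq3$. In the first case, $n\geq(3^m-1)(3^m-3)/8$ for $m\geq4$. In the second, $n\geq(q^m-1)(q^{m-1}-1)/(q^2-1)$ for $(m,q)\neq(4,2)$.
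\item[(b)] Let $S=PSp(2m,q)$ with $m\geq3$ and $(m,q)\neq(3,2)$. Then either $q$ is odd and $V$ is a Weil module, or
\[n\geq\frac{(q^m-1)(q^m-q)}{2(q+1)}.\]
\item[(c)] Let $S=PSU(m,q)$ with $m\geq5$ and $(m,q)\neq(6,2)$. Then either $V$ is a Weil module, or
\[n\geq\frac{(q^m-1)(q^{m-1}-q^2)}{(q+1)(q^2-1)}.\]
\end{enumerate}
\end{thm}

Theorem~\ref{Dynkin} says nothing about finite or disconnected groups. This leaves the following question.

\begin{problem*}
Which closed subgroups of $GL(V)$ are $t$-irreducible for some $t\geq4$?
\end{problem*}

\section{Approach via Designs}\label{approach}

We use the inequality of D.~Ray-Chaudhuri and R.~Wilson~\cite{RW} in a weighted form. The argument goes back to P.~Delsarte~\cite{Del}.

\begin{thm}[Delsarte 1973, Ray-Chaudhuri \& Wilson 1975]\label{RW}
Let $\mu$ be a weighted $2s$-design with block size $u$, where $s\leq u\leq n-s$. Then $\mu(B)\leq 1/\binom ns$ for every $u$-subset $B$.
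\end{thm}

\begin{proof}
For $T\subseteq X$, let $f_T$ be the indicator function of the $u$-subsets containing $T$. The $f_T$ with $|T|=s$ are linearly independent~\cite{Ka2}; let $\mathcal F$ be their real span. As $f_Tf_{T'}=f_{T\cup T'}$, the measure $\mu$ and the uniform measure define the same inner product on $\mathcal F$. Let $K_B\in\mathcal F$ represent evaluation at $B$. The uniform average of $K_B(B)$ is $\dim\mathcal F$, so by symmetry $K_B(B)=\binom ns$ for all $B$. The claim follows from $\mu(B)K_B(B)^2\leq\|K_B\|^2=K_B(B)$.
\end{proof}

It is known that irreducibility conditions make orbits of subspaces into designs in Grassmannians~\cite{BCN}. We pass from subspaces to subsets by means of determinantal measures (cf.~\cite{Ly}). Let $G$ be finite, and fix a $G$-invariant Hermitian inner product and an orthonormal basis $(e_i)_{i\in X}$. We write $P_U$ for the orthogonal projection onto $U$, and $P_U[T]$ for its principal minor on $T\subseteq X$.

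\begin{prop}\label{design}
Let $G$ be finite and $t$-irreducible, and let $\mathcal B$ be a $G$-orbit of $u$-dimensional subspaces. Then
\[
\mu(B)=\frac1{|\mathcal B|}\sum_{U\in\mathcal B}P_U[B]\qquad(|B|=u)
\]
is a weighted $t$-design.
\end{prop}

\begin{proof}
The principal minors of $P_U$ are non-negative. Write $P_U=AA^*$, where $A$ is an $n\times u$ matrix with $A^*A=I$, and put $Y=\operatorname{diag}(y_1,\dots,y_n)$. The Cauchy--Binet formula gives
\begin{align*}
\sum_{|B|=u}P_U[B]\prod_{i\in B}(1+y_i)&=\det\bigl(A^*(I+Y)A\bigr)\\
&=\det(I+YP_U)=\sum_{T\subseteq X}P_U[T]\prod_{i\in T}y_i.
\end{align*}
Hence $\sum_{B\supseteq T}P_U[B]=P_U[T]$. In particular, $\mu$ has total mass $1$. For $|T|=j\leq t$, the minor $P_U[T]$ is a diagonal entry of $\Lambda^jP_U$. The average of $\Lambda^jP_U$ over $\mathcal B$ commutes with $G$ and has trace $\binom uj$. By Proposition~\ref{down} and Schur's Lemma, it is the scalar $\binom uj/\binom nj$.
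\end{proof}

\begin{Cor}\label{Fisher}
Let $G$ be finite and $2s$-irreducible. Then every subspace $U$ with $s\leq\dim U\leq n-s$ has at least $\binom ns$ images under $G$.
\end{Cor}

\begin{proof}
Choose the orthonormal basis so that $U=\langle e_i:i\in B\rangle$ for some $B$. Then $\mu(B)\geq1/|\mathcal B|$, and Theorem~\ref{RW} applies.
\end{proof}

For an ordinary $t$-design with $b$ blocks, $\lambda=b\binom ut/\binom nt$ is an integer. This condition carries over, up to one prime.

\begin{prop}\label{div}
Let $G$ be finite and $t$-irreducible, and $p$ a prime. Consider a $G$-invariant set of $b$ pairs $(R,\psi)$, where $R$ is a $p$-subgroup of $G$ and $\psi$ is a linear character of $R$ whose eigenspace in $V$ has dimension $u$. Then
\[
\frac{b\,u(u-1)\cdots(u-t+1)}{n(n-1)\cdots(n-t+1)}\in\mathbb Z[1/p].
\]
\end{prop}

\begin{proof}
Call this number $\lambda$. The projection onto the eigenspace of $(R,\psi)$ is $P=|R|^{-1}\sum_{g\in R}\overline{\psi(g)}\,g$. By Schur's Lemma, the sum of the $b$ operators $\Lambda^tP$ is the scalar $\lambda$. Let $M$ be the additive group generated by the vectors $\zeta ge_i$ with $g\in G$ and $\zeta^{|G|}=1$. Each $|R|P$ preserves $M$. So for some $a$, the scalar $p^a\lambda$ preserves the non-zero finitely generated group spanned by the $t$-fold wedges of elements of $M$. Thus $p^a\lambda$ is a rational algebraic integer.
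\end{proof}

\section{Classification of $t$-Irreducible Groups}\label{main}

Our main result is as follows:

\begin{mthm*}
Let $4\leq t\leq n/2$, and let $G$ be a Zariski closed subgroup of $GL(V)$ containing $Z$. If $G$ is irreducible on $\Lambda^tV$, then one of the following holds:
\begin{enumerate}
\item[(a)] $G=GL(V)$, or $Z\cdot SO(V)\leq G\leq Z\cdot O(V)$;
\item[(b)] $G$ is monomial and permutes the $n$ lines $t$-homogeneously;
\item[(c)] $Z\times A_{n+1}\leq G\leq Z\times S_{n+1}$, acting on the natural module;
\item[(d)] $G=Z\cdot E_6(\mathbb C)$, $n=27$, and $t=4$;
\item[(e)] $t\leq5$, and $S\leq G/Z\leq\Aut(S)$, where $(S,n)$ is one of
\begin{gather*}
(PSL(3,4),8),\quad(P\Omega^+(8,2),8),\quad(M_{22},10),\\
(J_3,18),\quad(Ru,28),\quad(F_4(2),52).
\end{gather*}
\end{enumerate}
\end{mthm*}

Each of (a)--(d) occurs, by Section~\ref{defs} and Theorem~\ref{Dynkin}, and the Weyl group of type $E_8$ gives an example in (e). Which other groups in (e) are $4$- or $5$-irreducible can be computed from the tables in~\cite{Atlas}; we do not carry this out here. Outside the exceptional range, we obtain an exact criterion.

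\begin{Cor}\label{iff}
Let $4\leq t<n/2$, and suppose that $t\geq6$ or $n>52$. A closed group $G\geq Z$ is $t$-irreducible if and only if it is as in \emph{(a)} or \emph{(c)}, or it is monomial, induces $A_n$ or $S_n$ on the lines, and contains a non-scalar diagonal matrix. Such a group is irreducible on $\Lambda^jV$ for all $j\neq n/2$ with $0\leq j\leq n$.
\end{Cor}

We now prove the Main Theorem. We have $n\geq 8$, and by Proposition~\ref{down}, $G$ is irreducible on $\Lambda^jV$ for $j\leq4$.

\step{The groups to be examined.} By Aschbacher's theorem in its version for closed subgroups (see~\cite{As,LiSe} and~\cite[Sect.\,2]{GT08}), an irreducible closed group $G\geq Z$ is of one of two types.

\smallskip
{\bf (A) Geometric Type:}
\begin{enumerate}
\item[(1)] $G$ preserves a decomposition $V=V_1\oplus\dots\oplus V_r$ with $r\geq2$.
\item[(2)] $G\leq GL(A)\otimes GL(B)$, where $V=A\otimes B$ and $\dim A,\dim B\geq2$.
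\item[(3)] $G$ preserves a decomposition $V=A^{\otimes r}$ with $r\geq2$, permuting the factors.
\item[(4)] $n=p^m$, $V$ has a basis $(e_x)_{x\in\F_p^m}$, and $G$ normalizes the group $E$ generated by $Z$ and the maps $e_x\mapsto e_{x+a}$ and $e_x\mapsto\zeta^{c\cdot x}e_x$. Here $p$ is prime, $a,c\in\F_p^m$, and $\zeta=e^{2\pi i/p}$.
\end{enumerate}

{\bf (B) Almost Simple Type:} $G$ has a quasisimple normal subgroup $L$ which is irreducible on $V$, and $S\leq G/Z\leq\Aut(S)$ for $S=L/Z(L)$. Here $S$ is
\begin{enumerate}
\item[(1)] a connected simple algebraic group,
\item[(2)] an alternating group,
\item[(3)] a finite group of Lie type, or
\item[(4)] a sporadic group.
\end{enumerate}

\step{Geometric type.} In case (1), the proper submodule $\bigoplus_i\Lambda^2V_i$ of $\Lambda^2V$ must vanish, so $G$ is monomial. Each orbit on $t$-sets of lines spans a submodule of $\Lambda^tV$. Hence (b) holds.

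Case (2) is excluded by $\Lambda^2V=(\Lambda^2A\otimes S^2B)\oplus(S^2A\otimes\Lambda^2B)$.

In case (3), $\Lambda^2V$ is the sum of the $r$-fold tensor products of modules $S^2A$ and $\Lambda^2A$ with an odd number of factors $\Lambda^2A$. For $r\geq3$, the terms with exactly one such factor form a proper submodule. For $r=2$ we have $\dim A\geq3$, and the middle term of
\[
\Lambda^3V=(S^3A\otimes\Lambda^3A)\oplus(S^{(2,1)}A\otimes S^{(2,1)}A)\oplus(\Lambda^3A\otimes S^3A)
\]
is a proper submodule.

In case (4), let first $p=2$. Then $E_1=\{g\in E:g^4=1\}$ is a finite normal subgroup of $G$, whose scalars act trivially on $\Lambda^4V$. Any other $g\in E_1$ has trace $0$ and square $\pm1$. So $\det(I+yg)=(1\mp y^2)^{n/2}$, and $g$ has trace $\binom{n/2}{2}$ on $\Lambda^4V$. As $0<\binom{n/2}2<\binom n4$, the fixed space of $E_1$ in $\Lambda^4V$ is non-zero and proper, a contradiction.

Let now $p$ be odd. The elements of $GL(V)$ which normalize $E$ and invert $E/Z$ form one coset of $E$. Its involutions are the maps $\pm j_{a,c}$, where
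\[
j_{a,c}\,e_x=\zeta^{c\cdot(x-a)}e_{2a-x}.
\]
Hence $\sum_{a,c}\Lambda^4j_{a,c}$ commutes with $G$, and must be scalar (operators of this kind are known from~\cite{GNW}). Summing over $c$, we see that it maps $e_{x_1}\wedge\dots\wedge e_{x_4}$ to $n\,e_{2a-x_1}\wedge\dots\wedge e_{2a-x_4}$, where $4a=x_1+\dots+x_4$. Thus every $4$-subset of $\F_p^m$ is centrally symmetric. But three points lie in at most three centrally symmetric $4$-subsets, whereas $n-3>3$.

\step{Algebraic groups.} In case (B)(1), let $\lambda$ be the highest weight of $V$, and $\alpha$ a simple root with $a=(\lambda,\alpha)>0$. Then $\Lambda^2V$ has exactly one $L$-constituent $W$ of highest weight $2\lambda-\alpha$. Take dual bases $(X_i)$, $(X^i)$ of the Lie algebra with respect to the invariant form. The operator $\sum_iX_i\otimes X^i$ commutes with $G$, so it is scalar on $\Lambda^2V$. Its trace there is $-\frac12\sum_i\operatorname{tr}_V(X_iX^i)<0$. By the formula for Casimir eigenvalues, it acts on $W$ as $(\lambda,\lambda)-2a$. Hence $(\lambda,\lambda)<2a$.

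Suppose that a diagram automorphism induced by $G$ moves $\alpha$ to $\beta\neq\alpha$. It fixes $\lambda$, and all roots have the same length, which we normalize by $(\alpha,\alpha)=2$. The sum $\theta$ of the simple roots on the path from $\alpha$ to $\beta$ is a root with $(\lambda,\theta)\geq2a$. The Cauchy--Schwarz inequality gives $(\lambda,\lambda)\geq2a^2\geq2a$, a contradiction.

Therefore $W$ is $G$-invariant, and $L$ is $2$-irreducible. In cases (b)--(d) of Theorem~\ref{Dynkin}, no non-trivial diagram automorphism fixes $\lambda$. There $G=ZL$, and $L$ itself is $t$-irreducible. Theorem~\ref{Dynkin} now gives conclusion (a) or (d).

\step{Two arithmetical conditions.} From now on, $S$ is finite. The degree of an irreducible character divides the index of the center, and its square is at most this index. Thus
\begin{gather}
\binom n4^2\leq|\Aut(S)|,\label{O}\\
\binom n4\ \text{ divides }\ |\Aut(S)|.\label{D}
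\end{gather}

\step{Alternating groups.} Let $S=A_m$. For $m\leq7$, condition~\eqref{O} forces $(m,n)=(7,8)$, and no cover of $A_7$ has an irreducible character of degree $8$. So let $m\geq8$. Each $3$-cycle has a unique lift $z\in L$ of order $3$. As $z$ is conjugate to $z^{-1}$, its two non-real eigenvalues have the same multiplicity $a\geq1$. We apply Corollary~\ref{Fisher} to one of these two eigenspaces if $a\geq2$, and to their sum if $a=1$. This gives
\begin{equation}\label{alt}
\binom n2\leq\frac{m(m-1)(m-2)}3.
\end{equation}

Suppose that $V$ is not the natural module. If $m\geq14$, then $n\geq m(m-3)/4$, contrary to~\eqref{alt}. Indeed, the character degrees of $S_m$ above $m-1$ are at least $m(m-3)/2$ by~\cite{Ra}, and the spin characters of $2.A_m$ have degree at least $2^{\lfloor(m-2)/2\rfloor}$ by~\cite{Schur}.

For $8\leq m\leq13$, the tables in~\cite{Atlas} and \eqref{O}--\eqref{alt} leave only the spin modules of dimension $8$ for $m=8,9$. For $m=8$, the embedding $L<\operatorname{Spin}(7,\mathbb C)$ shows that $\Lambda^2V$ has $L$-constituents of dimensions $7$ and $21$. This contradicts Clifford's theorem. For $m=9$, the two spin modules are interchanged by $S_9$. So $G=ZL\leq Z\cdot SO(V)$, which is reducible on $\Lambda^4V$. Hence (c) holds.

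\step{Groups of Lie type: the main inequality.} In this and the next four steps, we exclude the following groups $S$, defined over $\F_q$ in characteristic $p$:
\begin{enumerate}
\item[(i)] $PSL(m,q)$ and $PSU(m,q)$ with $m\geq5$, where $m\geq7$ if $q=2$;
\item[(ii)] $PSp(2m,q)$ with $m\geq3$, except $PSp(6,2)$;
\item[(iii)] the orthogonal groups in dimension at least $7$, except $P\Omega(7,3)$, $P\Omega^\pm(8,2)$, and $P\Omega^+(8,3)$;
\item[(iv)] $E_6(q)$, $E_7(q)$, and $E_8(q)$.
\end{enumerate}
None has an exceptional Schur multiplier, and $G$ permutes the $b$ long root subgroups $R$ of $L$. We claim that
\begin{equation}\label{root}
\binom n2\leq b.
\end{equation}
By Corollary~\ref{Fisher}, it suffices to show that the fixed space $V^R$ has dimension and codimension at least $2$. The codimension is at least $2$ because $1\neq R\leq SL(V)$.

For the dimension, we find $r$ commuting long root subgroups such that every linear character of the group they generate is trivial on one of them. Their fixed spaces then span $V$, so that $\dim V^R\geq n/r$. If $S$ is neither symplectic nor unitary, we take the $r=q+1$ transvection groups with a common center in a subgroup of type $A_2$ generated by long root subgroups. They are the $1$-dimensional subspaces of a group $\F_q^2$, and so have the required property. In the symplectic case, we take the $r=q^2+q+1$ transvection groups with centers $\langle v\rangle$ in a totally isotropic $3$-space. In the unitary case, we take the $r=q^2+1$ such groups for a totally isotropic $2$-space. In both cases, a character restricts to the group with center $\langle v\rangle$ as $y\mapsto\psi(yF(v))$. Here $\psi$ is an additive character of $\F_q$, and $F$ is a quadratic form over $\F_q$ in three or four variables. Such a form has a non-trivial zero.

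By Theorem~\ref{degrees} and the Weil degrees given below, $n>r$ unless $S=PSp(6,3)$ and $n=13$. In that case $\dim V^R=4$, as shown below. This proves~\eqref{root}.

\step{The groups of Table~\ref{T1} with $q\geq3$.} In each row, $d>q^e$ and $b<dq^e/(q-1)$. So $\binom d2>b$, and~\eqref{root} excludes $n\geq d$. There remain $P\Omega(2m+1,3)$ with $m\geq4$ and $P\Omega^+(2m,3)$ with $m\geq5$. With $x=3^m$, Theorem~\ref{degrees}\,(a) shows that $\binom n2/b$ is at least
\[
\frac{9(x-5)}{8(x+3)}\qquad\text{and}\qquad\frac{9(x-7)}{8(x+9)},
\]
respectively. Both exceed $1$ in the given ranges.

\step{The groups of Table~\ref{T1} with $q=2$.} Here we combine~\eqref{root} with a device from~\cite{MM,MMT}, the use of a small submodule for a parabolic subgroup. We have $L=S$. Let $z$ be a long root involution. Then $Q=O_2(C_L(z))$ is extraspecial with center $\langle z\rangle$ and order $2w^2$ (see~\cite{CKS}). The value of $w$, and the bounds given by Table~\ref{T1} and Theorem~\ref{degrees}\,(a), are as follows:
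\[
\begin{array}{l|l|l|l}
S&w&n&b\\ \hline
PSL(m,2)&2^{m-2}\geq32&n\geq4w-2&b=\binom{4w-1}2\\[2pt]
P\Omega^\pm(2m,2)&2^{2m-4}\geq64&n\geq12w/5&b<6w^2\\[2pt]
E_6(2),E_7(2),E_8(2)&2^{10},2^{16},2^{28}&n\geq d>2w+3&b<2dw<6w^2
\end{array}
\]

Let $U$ be the $(-1)$-eigenspace of $z$. It is a sum of faithful irreducible $Q$-modules, so $u=\dim U$ is a positive multiple of $w$. A subgroup of type $A_3$ contains an elementary Abelian group of order $8$ whose involutions are all conjugate to $z$. Its fixed space has dimension $(n+7(n-2u))/8$, whence $u\leq4n/7$.

Let $Y$ be the fixed space of $Q$ in $\Lambda^4U$. The trace computation from case (A)(4) gives
\[
\dim Y=\frac1{w^2}\left(\binom u4+(w^2-1)\binom{u/2}2\right)>0.
\]
The space $Y$ is determined by $z$, and its images under $G$ span $\Lambda^4V$. Therefore
\begin{equation}\label{span}
\binom n4\leq b\dim Y.
\end{equation}

For $PSL(m,2)$, inequality~\eqref{root} gives $n<4w$, so $u\leq2w$ and $\dim Y<7w^2/6$. Hence $b\dim Y<28w^4/3$. But $\binom{4w-2}4>9.5\,w^4$ for $w\geq32$, contrary to~\eqref{span}.

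In the other cases, \eqref{root} gives $n<7w/2$. So $u=w$, and $\dim Y=(w-1)(w-2)/6$. For the orthogonal groups, we get $b\dim Y<w^4<\binom n4$. For the exceptional groups, we get $24\,b\dim Y<d(2w)^3<24\binom n4$. Both contradict~\eqref{span}.

\step{Symplectic groups.} Put $x=q^m$, so that $b=(x^2-1)/(q-1)$. If $V$ is not a Weil module, then Theorem~\ref{degrees}\,(b) gives $n\geq2x$, contrary to~\eqref{root}. So $q$ is odd, and $V$ is the space of even or of odd functions on $\F_q^m$. A long root subgroup $R$ acts through multiplication by the functions $v\mapsto\psi(yv_1^2)$, $y\in\F_q$, for a non-trivial additive character $\psi$. Thus
\[
n=\frac{x\pm1}2,\qquad u=\dim V^R=\frac{x\pm q}{2q}.
\]
Now~\eqref{root} gives $q-1\leq8(x+1)/(x-3)$, so $q\leq9$.

Put $c=3$ if $q=5$, and $c=5$ otherwise. The integer $f=(x-c)/2$ is one of $n-1,n-2,n-3$. It is prime to $15p$ and not divisible by $4$. By Proposition~\ref{div}, applied to the pairs $(R,1)$, it divides $b\,u(u-1)(u-2)(u-3)$. Since $x\equiv c\pmod f$, it follows that $f$ divides
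\[
(c^2-1)(c+q)(c-q)(c-3q)(c-5q)(c-7q).
\]
For $q=3,5,7,9$, this means that $f$ divides $2$, $11$, $22$, $4466$, respectively. In the first three cases, $f$ is at least $11$, $61$, $169$. In the last, $f=362$, $f=3278$, or $f>4466$. Each case is impossible.

\step{Unitary groups.} Put $x=q^m$ and $\varepsilon=(-1)^m$, so that
\[
b=\frac{(x-\varepsilon)(x+\varepsilon q)}{q(q^2-1)}.
\]
If $V$ is not a Weil module, then Theorem~\ref{degrees}\,(c) gives $n>x$, contrary to~\eqref{root}. So $n=(x-\varepsilon)/(q+1)$ or $n=(x+\varepsilon q)/(q+1)$, and
\[
\binom n2\Big/b\geq\frac{q(q-1)}{2(q+1)}\cdot\frac{(x-q)(x-2q-1)}{x(x+q)}.
\]
This exceeds $1$ for $q\geq4$. Hence $q\leq3$.

A transvection has trace $n-q^{m-1}$ on a Weil module (cf.~\cite[Sect.\,4]{TZ}). So each non-trivial character $\psi$ of $R$ has multiplicity $u=x/q^2$. We apply Proposition~\ref{div} to these $(q-1)b$ pairs $(R,\psi)$. With $c$ as in the table below, $f=(x-c)/(q+1)$ is one of $n-1,n-2,n-3$, and it is prime to $2p$. Hence $f$ divides the odd part $N$ of
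\[
\bigl|(c-\varepsilon)(c+\varepsilon q)(c-q^2)(c-2q^2)(c-3q^2)\bigr|.
\]
The values are
\[
\begin{array}{c|c|c|c|l}
q&m&c&N&f\\ \hline
2&8,10,12,\dots&7&405&83,\ 339,\ 1363,\dots\\
2&7,9,11,\dots&5&189&41,\ 169,\ 681,\dots\\
3&6,8,\dots&5&143&181,\dots\\
3&5,7,\dots&7&55&59,\dots
\end{array}
\]
In no case does $f$ divide $N$. This disposes of the groups (i)--(iv).

\step{Groups of small rank and sporadic groups.} The groups $PSL(5,2)$, $PSL(6,2)$, $P\Omega^-(8,2)$, and $P\Omega^+(8,3)$ have $n\geq30$, $62$, $34$, and $260$, respectively, and violate~\eqref{O}. For the remaining families, we take the smallest degree from~\cite{Atlas} when the character table is printed there. Otherwise, we use the following lower bounds for $n$ from~\cite{LaSe,TZ}:
{\small
\[
\begin{array}{l|l||l|l}
PSL(2,q)&(q-1)/\gcd(2,q-1)&{}^2G_2(q)&q(q-1)\\
PSL(m,q),\ m=3,4&(q^m-q)/(q-1)&G_2(q)&q(q^2-1)\\
PSU(m,q),\ m=3,4&(q^m-q)/(q+1)&{}^3D_4(q)&q^3(q^2-1)\\
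PSp(4,q),\ q\text{ odd}&(q^2-1)/2&{}^2F_4(q)&q^4(q-1)\sqrt{q/2}\\
PSp(4,q),\ q\text{ even}&q(q-1)^2/2&F_4(q)&q^6(q^2-1)\\
{}^2B_2(q)&(q-1)\sqrt{q/2}&{}^2E_6(q)&q^9(q^2-1)
\end{array}
\]}
Together with $n\geq8$ and~\eqref{O}, these leave from the above families only
\begin{gather*}
PSL(3,4),\ PSU(3,3),\ PSU(3,4),\ PSU(4,2),\ PSU(4,3),\\
PSp(4,5),\ PSp(4,7),\ G_2(3),\ G_2(4),\ {}^3D_4(2),\ F_4(2),\ {}^2E_6(2).
\end{gather*}
For ${}^2E_6(2)$, the displayed bound and~\eqref{O} give $1536\leq n\leq2009$. No four consecutive integers between $1533$ and $2009$ have all their prime factors at most $19$, so~\eqref{D} fails.

We are left with the other eleven groups just listed, with $PSU(5,2)$, $PSU(6,2)$, $PSp(6,2)$, $P\Omega(7,3)$, $P\Omega^+(8,2)$, and with the sporadic groups. Table~\ref{T2} gives, from~\cite{Atlas}, all degrees $n\geq8$ of irreducible characters of their covers which satisfy~\eqref{O}. Groups without such a degree are omitted. A number in brackets divides $\binom n4$ but not $|\Aut(S)|$, and so excludes the entry by~\eqref{D}.

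\begin{table}[ht]
{\small
\[
\begin{array}{l|l||l|l}
S&n&S&n\\ \hline
PSL(3,4)&8,\ 10&M_{22}&10\\
PSU(3,4)&12\,[11]&M_{24}&23\\
PSU(4,2)&10\,[7]&J_2&14\,[11]\\
PSU(4,3)&15\,[13],\ 20\,[19]&J_3&18\\
PSU(5,2)&10\,[7],\ 11&HS,\ McL&22\,[19]\\
PSU(6,2)&21\,[19],\ 22\,[19]&Suz&12,\ 66\\
PSp(4,5)&12\,[11],\ 13\,[11]&Ru&28\\
PSp(4,7)&24\,[23],\ 25\,[23]&Co_3&23\\
PSp(6,2)&8&Co_2&23\\
P\Omega(7,3)&27\,[25]&Co_1&24,\ 276\,[137],\ 299\,[149]\\
P\Omega^+(8,2)&8,\ 28\,[13]&Fi_{22}&78\,[19]\\
G_2(3)&14\,[11]&Fi_{24}'&783\,[71]\\
G_2(4)&12\,[11]&HN&133\,[131]\\
{}^3D_4(2)&26\,[23]&Th&248\,[41]\\
F_4(2)&52&B&4371\,[257]\\
M_{12}&10\,[7],\ 11&M&196883\,[73]
\end{array}
\]}
\caption{The remaining candidates}\label{T2}
\end{table}

We go through the entries without a bracket. For $M_{12}$, $M_{24}$, $Suz$, $Co_1$, and $Co_2$, no outer automorphism fixes the character of $V$, so $G=ZL$. In each case, $L$ has no irreducible character of degree $\binom n4$.

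For $Co_3$ also $G=ZL$. An involution of class $2A$ has trace $7$ on $V$, and hence trace $-105$ on $\Lambda^4V$. The only irreducible character of degree $8855$ takes the value $231$ on this class.

For $PSL(3,4)$ with $n=10$, we have $L=2.S$, and $|G:ZL|$ divides $4$. By Clifford's theorem, $S$ would have an irreducible character of degree $105$ or $210$, whereas its largest degree is $64$. For $PSp(6,2)$, we have $L<\operatorname{Spin}(7,\mathbb C)$, and the argument given for $A_8$ applies.

For $PSU(5,2)$ with $n=11$, again $G=ZL$, and $\dim V^R=3$. The line $\Lambda^3(V^R)$ is fixed by the stabilizer $H$ of an isotropic point, which has index $165=\binom{11}3$. So $\Lambda^3V$ is induced from a linear character of $H$. Let $g$ be a transvection interchanging this point with another one. The stabilizer $H\cap H^g$ of both points acts by scalars on the hyperbolic plane they span, and so commutes with $g$. By Mackey's criterion, the induced character is reducible, a contradiction.

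The six pairs in (e) remain. If $t\geq6$, then $n$ is $18$, $28$, or $52$, and $\binom n6$ divides $|\Aut(S)|$ by Proposition~\ref{down}. This fails at the primes $13$, $23$, and $47$, respectively. The Main Theorem is proved. \qed

\begin{proof}[Proof of Corollary~\ref{iff}]
Cases (d) and (e) are excluded by hypothesis, and the groups in (a) and (c) are $j$-irreducible for all $j<n/2$. By Theorem~\ref{homog}, it remains to consider a monomial group $G$ inducing $A_n$ or $S_n$ on the lines. Let $D$ be its diagonal subgroup.

Suppose that $D=Z$. The last term $L$ of the derived series of $G$ is then $A_n$ or $2.A_n$. The preimage of $A_{n-1}$ in $L$ is perfect, so it fixes a basis vector. Thus $V$ is the permutation module for $L$, whose line of fixed vectors is $G$-invariant. By Proposition~\ref{down}, $G$ is not $t$-irreducible.

Suppose that $D\neq Z$, and let $1\leq j<n/2$. The characters of $D$ on the coordinate lines of $\Lambda^jV$ are not all equal. As $A_n$ is primitive on $j$-subsets, they are pairwise distinct. Every submodule is therefore a sum of coordinate lines, and these are permuted transitively by $G$. Hence $G$ is $j$-irreducible.
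\end{proof}

\end{document}
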